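\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue}

\newcommand{\tensor}{\otimes}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\w}{\omega}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\divisor}{div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title[A short proof of logarithmic base change]{A short proof of the logarithmic base change theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Park's logarithmic base change theorem. The inclusion
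in the theorem comes from the determinant of the pullback map on logarithmic
one-forms, so the singularities of the fiber product need not be analyzed.
The same argument covers the version with horizontal boundary stated by
Fujino and Fujisawa.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The purpose of this note is to derive Park's logarithmic base change theorem
\cite[Theorem 1.2]{Park} from the fact that logarithmic one-forms pull back to
logarithmic one-forms. We work over \(\C\). Varieties are reduced and may be
reducible, except that the base \(Y\) is irreducible. A \emph{log smooth pair}
is a smooth variety together with a reduced simple normal crossing divisor.
A \emph{morphism of pairs} \(f:(X,E)\to(Y,D)\) is a morphism with
\(f^{-1}(D)\subset E\) as sets, and its relative log canonical bundle is
\[
L_f:=\w_X(E)\tensor f^*\bigl(\w_Y(D)\bigr)^{-1}.
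\]
The double dual of a coherent sheaf is denoted by \(^{**}\).

The starting point of the subject is Viehweg's base change theorem
\cite{Viehweg83}, \cite[(4.10)]{Mori87}. For surjective projective morphisms
\(f:X\to Y\) and \(g:Y'\to Y\) of smooth varieties, with \(g\) flat, it embeds
\(h_*\w_{X''/Y}^{N}\) into
\([f_*\w_{X/Y}^N\tensor g_*\w_{Y'/Y}^N]^{**}\), where \(h:X''\to Y\) is a
resolution of the fiber product. Park discovered that, for log canonical
bundles, there is an inclusion in the other direction.

\begin{thm}[{\cite[Theorem 1.2]{Park}}, Logarithmic Base Change Theorem]
\label{thm:main}
Suppose that \(f:(X,E)\to(Y,D)\) and \(g:(Y',D')\to(Y,D)\) are surjective
projective morphisms between quasi-projective log smooth pairs, that
\(E=f^{-1}(D)\) and \(D'=g^{-1}(D)\), and that \(g\) is smooth over
\(Y\setminus D\). Discard from \(X\times_YY'\) the irreducible components that
do not dominate \(Y\), and call the resulting variety \(X'\). Take a resolution
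\(X''\to X'\) which is an isomorphism over \(Y\setminus D\), and on which the
reduced preimage \(E''\) of \(D\) has simple normal crossings. Name the induced
morphisms as follows:
\[
\xymatrix{
{(X,E)}\ar[d]_-{f} & {(X'',E'')}\ar[l]_-{p}\ar[d]^-{q}\ar[ld]_-{h}\\
{(Y,D)} & {(Y',D').}\ar[l]^-{g}
}
\]
Then for every \(N\ge1\) there is an inclusion
\[
\bigl[f_*L_f^{N}\tensor g_*L_g^{N}\bigr]^{**}\hookrightarrow
\bigl[h_*L_h^{N}\bigr]^{**},
\]
which is an isomorphism at the generic point of \(Y\).
\end{thm}

No smoothness is required of \(f\). The theorem is usually applied through the
following consequence.

\begin{cor}[{\cite[Corollary 1.4]{Park}}, Logarithmic Fiber Product Trick]
\label{cor:trick}
Let \(f\) be as in Theorem \ref{thm:main}, and assume that it is smooth over
\(Y\setminus D\). For \(s\ge1\), let \(f^{(s)}:(X^{(s)},E^{(s)})\to(Y,D)\) be
obtained by resolving the components of the \(s\)-fold fiber product of \(f\)
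that dominate \(Y\), in such a way that \(E^{(s)}:=(f^{(s)})^{-1}(D)\) has
simple normal crossings. Then for every \(N\ge 1\) there is an inclusion
\[
\bigl[(f_*L_f^N)^{\tensor s}\bigr]^{**}\hookrightarrow
\bigl[f^{(s)}_*L_{f^{(s)}}^N\bigr]^{**}.
\]
\end{cor}

Park combines this corollary with the Higgs sheaves of Viehweg-Zuo \cite{VZ01}
and Popa-Schnell \cite{PS17}, and with the results of Campana-P\u aun
\cite{CP19}, to descend positivity of the log canonical divisor along smooth
projective morphisms \cite[Theorems 1.5 and 1.7]{Park}. One outcome is that a
smooth projective variety of non-negative Kodaira dimension can map onto
\(\P^n\) only with a discriminant of degree at least \(n+2\). We do not revisit
those deductions here. Fujino and Fujisawa \cite{FF} extended them to boundaries
with horizontal components, and Theorem \ref{thm:horizontal} below is the form
of the base change theorem that they use.

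\subsubsection*{\textnormal{\textbf{What is new.}}}

Only the proof is new. The argument in \cite[Section 2]{Park} first removes a
subset of codimension two from \(Y\), and then identifies \(X'\) analytically
locally with a binomial hypersurface. It sets up discrepancies for pairs on such
non-normal varieties, computes their behavior under coordinate blow-ups, and
proves log canonicity by induction along the resolution algorithm of
Bierstone-Milman \cite{BM06}. This is the only earlier proof that we know of;
Fujino and Fujisawa obtain their version from the same log canonicity statement
\cite[Proposition 2.5]{Park}.

We keep Park's initial reduction, and replace the steps just listed by taking
the determinant of one morphism of vector bundles on \(X''\)
(Lemma \ref{lem:det}). The ingredients are known. The pullback of logarithmic
forms is classical \cite{Iitaka77}. Lemma \ref{lem:subbundle}, which we prove
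in full, says that \(g\) is log smooth over the complement of a subset of
codimension two. It appears in Wei-Wu \cite[Section 3.1]{WW}, and Park uses it
in his construction of Higgs sheaves \cite[Section 3.1]{Park}. The bundle \(Q\)
in Lemma \ref{lem:det} is modeled on the compatibility of logarithmic
differentials with fiber products of log schemes \cite[Section 1]{Kato89},
although no log geometry is used. Our contribution is the observation that
these facts already give Theorem \ref{thm:main}.

\subsubsection*{\textnormal{\textbf{Overview of the paper.}}}

Apart from linear algebra, the proof of Theorem \ref{thm:main} uses three
textbook facts.
\begin{enumerate}
\item \emph{Generic smoothness.} If \(S\to T\) is a morphism of complex
varieties and \(S\) is smooth, then the morphism is smooth over a dense open
subset of \(T\), whose preimage may be empty
\cite[Corollary III.10.7]{Hartshorne77}.
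\item \emph{K\"unneth formula.} For line bundles \(A\), \(B\) on proper schemes
\(V\), \(W\) over a field \(K\), multiplication of sections gives an isomorphism
\[
H^0(V,A)\tensor_KH^0(W,B)\cong H^0(V\times_KW,A\boxtimes B).
\]
This is flat base change \cite[Proposition III.9.3]{Hartshorne77} together with
the projection formula.
\item \emph{Reflexive extension.} The double dual \(\mathcal G\) of a coherent
sheaf on a smooth variety \(Y\) is torsion free, and
\(\mathcal G=j_*j^*\mathcal G\) for every open immersion \(j:Y_0\to Y\) with
\(\codim_Y(Y\setminus Y_0)\ge2\)
\cite[Corollary 1.2 and Proposition 1.6]{Hartshorne80}.
\end{enumerate}
Section \ref{sec:proof} contains the complete proofs of Theorem \ref{thm:main}
and Corollary \ref{cor:trick}. Section \ref{sec:remarks}, which is not needed
for them, treats horizontal boundaries, explains the relation to binomial
hypersurfaces, and gives two examples.

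\section{Logarithmic base change theorem}
\label{sec:proof}

The idea is to compare one-forms first, and to pass to forms of top degree
afterwards.

\subsection{The logarithmic differential of a morphism of pairs}

Let \(g:(Y',D')\to(Y,D)\) be any morphism of log smooth pairs, and let \(t\) be
a local equation of a component of \(D\). Choose local coordinates
\(w_1,\dots,w_m\) on \(Y'\) in which \(D'=\{w_1\cdots w_k=0\}\). Since \(g^*t\)
has no zeros outside \(D'\), there are a unit \(u\) and integers \(e_i\ge0\)
with
\begin{equation}
\label{eqn:dlog}
g^*t=u\,w_1^{e_1}\cdots w_k^{e_k},\qquad
g^*\frac{dt}{t}=\sum_{i=1}^ke_i\frac{dw_i}{w_i}+\frac{du}{u}.
\end{equation}
Pullback of forms therefore defines a morphism of vector bundles
\[
dg:g^*\Omega_Y(\log D)\to\Omega_{Y'}(\log D'),
\]
and these morphisms satisfy the chain rule.

By a \emph{stratum} of \((Y',D')\) we mean a connected component of \(Y'\), or
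of an intersection of components of \(D'\). The next lemma applies to the
morphism \(g\) of Theorem \ref{thm:main}, because there the strata contained in
\(D'\) have no points over \(Y\setminus D\).

\begin{lem}[{cf.\ \cite[Section 3.1]{WW}}]
\label{lem:subbundle}
Assume that every stratum of \((Y',D')\) is smooth over \(Y\setminus D\). Then
there is an open subset \(Y_0\subset Y\), containing \(Y\setminus D\) and with
\(\codim_Y(Y\setminus Y_0)\ge2\), such that \(dg\) is injective on the fiber at
each point of \(g^{-1}(Y_0)\).
\end{lem}

\begin{proof}
By generic smoothness, there is a nowhere dense closed subset \(Z\subset D\),
containing the singular locus of \(D\), such that each of the finitely many
strata mapping into \(D\) is smooth over \(D\setminus Z\). Put
\(Y_0=Y\setminus Z\).

Fix a closed point \(y'\in g^{-1}(Y_0)\), and take coordinates \(w_i\) as above,
centered at \(y'\). Let \(S\) be the stratum given near \(y'\) by
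\(w_1=\dots=w_k=0\). The basis
\[
\frac{dw_1}{w_1},\ \dots,\ \frac{dw_k}{w_k},\ dw_{k+1},\ \dots,\ dw_m
\]
identifies the fiber of \(\Omega_{Y'}(\log D')\) at \(y'\) with
\(\C^k\oplus T^*_{y'}S\). For \(i\le k\), the form \(dw_i=w_i\cdot dw_i/w_i\) is
zero in this fiber, so a regular one-form \(\theta\) has the value
\((0,\theta|_S)\). If \(g(y')\notin D\), the injectivity thus follows from the
smoothness of \(S\to Y\) at \(y'\).

If \(g(y')\in D\), choose coordinates \(t,z_2,\dots,z_n\) at \(g(y')\) with
\(D=\{t=0\}\). As \(g^*t\) vanishes at \(y'\), the vector
\(e=(e_1,\dots,e_k)\) in \eqref{eqn:dlog} is nonzero; in particular
\(g(S)\subset D\). At \(y'\), the map \(dg\) is given by
\[
\frac{dt}{t}\longmapsto(e,\,*),\qquad
dz_j\longmapsto\bigl(0,\,(g|_S)^*dz_j\bigr)\quad(2\le j\le n).
\]
The last \(n-1\) vectors are linearly independent because \(S\to D\) is smooth
at \(y'\). The first is not in their span because \(e\ne0\).
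\end{proof}

\subsection{Logarithmic forms on the fiber product}

We return to the setting of Theorem \ref{thm:main}, and fix \(Y_0\) as in
Lemma \ref{lem:subbundle}. The part of the scheme \(X\times_YY'\) lying over
\(Y\setminus D\) is smooth over \(X\setminus E\), hence is a smooth variety, and
\(X''\setminus E''\) is the union of those of its connected components that
dominate \(Y\). Thus \(X''\setminus E''\) is an open subscheme of
\(X\times_YY'\) containing the whole generic fiber. Note also that \(p\) and
\(q\) are morphisms of pairs, since \(p^{-1}(E)=q^{-1}(D')=E''\).

\begin{lem}
\label{lem:det}
On \(h^{-1}(Y_0)\) there is a morphism of line bundles
\[
\phi:p^*L_f\tensor q^*L_g\to L_h
\]
which is an isomorphism over \(Y\setminus D\).
\end{lem}

\begin{proof}
On \(h^{-1}(Y_0)\), consider the morphisms of vector bundles
\[
h^*\Omega_Y(\log D)\xrightarrow{\ \alpha\ }
p^*\Omega_X(\log E)\oplus q^*\Omega_{Y'}(\log D')
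\xrightarrow{\ \beta\ }\Omega_{X''}(\log E''),
\]
where \(\alpha=(p^*df,\,-q^*dg)\) and \(\beta=dp+dq\). By
Lemma \ref{lem:subbundle}, the second component of \(\alpha\) is injective on
every fiber. Hence \(Q:=\coker\alpha\) is a vector bundle, and
\[
\det Q\cong p^*\w_X(E)\tensor q^*\w_{Y'}(D')\tensor h^*\bigl(\w_Y(D)\bigr)^{-1}.
\]
The chain rule gives \(\beta\circ\alpha=dh-dh=0\), so \(\beta\) induces
\[
\bar\beta:Q\to\Omega_{X''}(\log E'').
\]
At a closed point \((x,y')\) of \(X''\setminus E''\), the transpose of
\(\bar\beta\) is the natural map
\[
T_{(x,y')}(X\times_YY')\to
\{(v,v')\in T_xX\oplus T_{y'}Y' : f_*v=g_*v'\},
\]
which is bijective by the universal property of the fiber product. So
\(\bar\beta\) is an isomorphism on the dense open subset \(X''\setminus E''\).
In particular, its source and target have the same rank on every component.
Define \(\phi\) to be \(\det\bar\beta\), tensored with \(h^*(\w_Y(D))^{-1}\).
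\end{proof}

\subsection{Proof of the logarithmic base change theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On \(Y_0\), multiply sections:
\[
\Phi:f_*L_f^N\tensor g_*L_g^N\to h_*L_h^N,\qquad
\sigma\tensor\tau\mapsto\phi^{\tensor N}(p^*\sigma\tensor q^*\tau).
\]
Over the generic point \(\eta\) of \(Y\), we have
\(X''_\eta=X_\eta\times_{\C(Y)}Y'_\eta\), and \(\phi\) is an isomorphism. The
stalk \(\Phi_\eta\) is therefore bijective, by the K\"unneth formula. Since
\(\codim_Y(Y\setminus Y_0)\ge2\), the double dual of \(\Phi\) extends to a
morphism
\[
\bigl[f_*L_f^{N}\tensor g_*L_g^{N}\bigr]^{**}\to\bigl[h_*L_h^{N}\bigr]^{**}
\]
on all of \(Y\). It is bijective at \(\eta\) and its source is torsion free, so
it is injective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trick}]
We first recall why \(f^{(s)}_*L_{f^{(s)}}^N\) does not depend on the
resolution. Any two resolutions are dominated by a third. If
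\(\nu:(W',B')\to(W,B)\) is a proper birational morphism of log smooth pairs with
\(B'=\nu^{-1}(B)\), then
\(\nu_*\bigl(\w_{W'}(B')^{\tensor N}\bigr)=\w_W(B)^{\tensor N}\). Indeed,
\(\det d\nu\) gives the inclusion \(\supset\), and the inclusion \(\subset\)
holds because \(\nu\) is an isomorphism of pairs outside a subset of \(W\) of
codimension at least two.

This also settles the case \(s=1\). For \(s>1\), apply Theorem \ref{thm:main} to
\(f^{(s-1)}\) and \(g=f\). The resulting \(h\) is a possible choice of
\(f^{(s)}\), and the corollary follows by induction.
\end{proof}

\section{Examples and further remarks}
\label{sec:remarks}

We begin with the version of the theorem in which the boundaries may have
components dominating \(Y\).

\begin{thm}[{\cite[Theorem 1.1]{FF}}]
\label{thm:horizontal}
Suppose that \(f:(X,E)\to(Y,D)\) and \(g:(Y',D')\to(Y,D)\) are surjective
projective morphisms between quasi-projective log smooth pairs, and that all
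strata of \((X,E)\) and of \((Y',D')\) are smooth over \(Y\setminus D\). With
\(X'\) as before, take a resolution \(X''\to X'\) which is an isomorphism over
\(Y\setminus D\), and let \(p,q,h\) be the induced morphisms. Let \(E''\) be a
reduced simple normal crossing divisor that contains \(h^{-1}(D)\) and agrees
with \(p^{-1}(E)\cup q^{-1}(D')\) over \(Y\setminus D\). Then the conclusion of
Theorem \ref{thm:main} holds.
\end{thm}

\begin{proof}
Lemma \ref{lem:subbundle} applies to \(g\), the maps \(p\) and \(q\) are
morphisms of pairs, and \(X''\setminus E''\) is open in \(X\times_YY'\). So the
construction of \(\phi\) in Lemma \ref{lem:det} goes through. We check that
\(\phi\) is still an isomorphism over \(Y\setminus D\). There, Lemma
\ref{lem:det} with empty boundaries gives
\(p^*\w_{X/Y}\tensor q^*\w_{Y'/Y}\cong\w_{X''/Y}\), and the assumption on the
strata gives \(E''=p^*E+q^*D'\). Twisting by this divisor yields an isomorphism
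\(p^*L_f\tensor q^*L_g\cong L_h\) over \(Y\setminus D\). It agrees with \(\phi\)
on the dense open subset \(X''\setminus E''\), hence equals \(\phi\). The proof
of Theorem \ref{thm:main} now applies without change.
\end{proof}

\begin{rmk}[\textbf{Binomial hypersurfaces}]
Logarithmic forms also give a direct proof of \cite[Proposition 2.5]{Park}, the
statement for which the Bierstone-Milman algorithm was used. In an affine space
with coordinates \(x_i,y_j,z_l\), let \(H\) be the zero locus of
\[
P=\prod_i x_i^{a_i}-\prod_j y_j^{b_j},\qquad a_i,b_j>0.
\]
Put \(t=\prod_i x_i^{a_i}\), and let \(w\) be the product of all the
coordinates. Let \(\rho\) be the generator of \(\w_H\) characterized by
\(dP\wedge\rho=\bigwedge_v dv\), where \(v\) runs over the coordinates, starting
with \(x_1\). The statement is that \((H,\divisor w-\divisor t)\) is log
canonical, that is, that \((t/w)\rho\) has at most simple poles on every
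resolution of \(H\). No component of \(H\) lies in \(\{w=0\}\), and at the
points of \(H\setminus\{w=0\}\) we have
\[
\frac{dP}{t}=\sum_ia_i\frac{dx_i}{x_i}-\sum_jb_j\frac{dy_j}{y_j},
\qquad\text{whence}\qquad
\frac{t}{w}\,\rho=\frac{1}{a_1}\bigwedge_{v\ne x_1}\frac{dv}{v}.
\]
On a smooth variety, a wedge product of logarithmic derivatives of rational
functions has at most a simple pole along each prime divisor. This proves the
statement.
\end{rmk}

We end with two examples that show the limits of Theorem \ref{thm:main} and of
Lemma \ref{lem:det}.

\begin{ex}[A strict inclusion]
Take \((Y,D)=(\A^1,\{0\})\), and let \(f\) and \(g\) be the covers \(t=x^e\) and
\(t=y^e\), with \(e\ge2\). Then \(X'=\{x^e=y^e\}\) consists of \(e\) concurrent
lines, and \(X''\) is their disjoint union. Since \(dt/t=e\,dx/x=e\,dy/y\), the
bundles \(L_f\), \(L_g\), \(L_h\) are trivial and \(\phi\) is an isomorphism.
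The inclusion of Theorem \ref{thm:main} is that of \(\C[x,y]/(x^e-y^e)\) in its
normalization. So it can be strict even when \(\phi\) is an isomorphism
everywhere.
\end{ex}

\begin{ex}[The need to pass to \(Y_0\)]
Let \(D\) be a line in \(Y=\A^2\), and let \(f=g\) be the blow-up of a point of
\(D\), with exceptional curve \(C\). Then \(X'\) is the diagonal, so we may take
\(X''=X\), and \(L_f=L_g=L_h=\O_X(C)\). Up to sign, \(\phi\) is the rational map
\(\O_X(2C)\dashrightarrow\O_X(C)\) that is the identity away from \(C\). It has
a pole along \(C\), so it does not extend over the center of the blow-up.
\end{ex}

\end{document}
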